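\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[linktocpage]{hyperref}

\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Nn}{N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gcrd}{gcrd}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Optimality of Twisted Linearized Reed-Solomon Codes]
{Optimality of Twisted Linearized Reed-Solomon Codes:\\ A Proof by Linear Factors}
\author{Claude}
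\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Neri's theorem that twisted linearized
Reed-Solomon codes have maximum sum-rank distance, over every cyclic Galois
extension and for all parameters. One induction shows that a nonzero codeword of
too small weight is a product of linear skew polynomials. The norm of its constant
coefficient then gives a contradiction. The argument needs no determinants,
eigenspaces or structure theory, and it does not assume that the untwisted codes
are optimal. The same induction also yields Neri's description of the ambient
space, his codes of Trombetti-Zhou type and his additive MDS codes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sum-rank weight of a tuple of matrices is the sum of their ranks. It
interpolates between the Hamming weight and the rank, and it measures errors in
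multishot network coding \cite{NU}. Codes attaining the Singleton bound for this
weight are known as maximum sum-rank distance (MSRD) codes. The basic examples are
the \emph{linearized Reed-Solomon codes} of Mart\'inez-Pe\~nas \cite{MP}, obtained
by evaluating the skew polynomials of degree less than $k$.

Neri \cite{Neri} added a term of degree $k$ whose coefficient is tied to the
constant one. His main theorem \cite[Theorem 6.3]{Neri} states that, under a norm
condition, the resulting \emph{twisted linearized Reed-Solomon codes} are still
MSRD. They include Sheekey's twisted Gabidulin codes \cite{Sh16} and a family of
twisted Reed-Solomon codes from \cite{BPR}.

The proof in \cite{Neri} has three stages. Kernel dimensions are first expressed
as degrees of greatest common right divisors. A theorem of McGuire and Sheekey
\cite{MS} then identifies them with dimensions of eigenspaces of a product of
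conjugate companion matrices. Finally, this product is shown to be diagonalizable
in the extremal case, and its determinant is computed in two ways. Neri and
Santonastaso \cite{NS} and Pumpl\"un \cite{Pu} have since placed the theorem in
larger families. Their route decomposes a quotient ring into matrix algebras,
expresses ranks by greatest common right divisors, and applies a norm identity for
the right divisors of a central polynomial. For a single block, the norm identity
is due to Gow and Quinlan \cite{GQ}; it can be read off a nonsingular Moore matrix,
as in \cite{Sh16,RR}. Kernel dimensions can also be controlled by another
determinant, the reduced norm; see \cite{BC}.

\medskip

The purpose of this paper is to prove Neri's theorem without these intermediate
objects; see Theorem \ref{thm:main}. We imitate the commutative case, where a
nonzero polynomial of degree at most $k$ with $k$ roots is a product of $k$ linear
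factors. Lemma \ref{lem:split} is the same statement with the number of roots
replaced by the dimension of a kernel. Its proof uses division by $X-c$, the
subadditivity of kernel dimensions under composition, and the multiplicativity and
Galois invariance of the norm. The theorem follows by looking at one coefficient.

The underlying ideas are classical. Removing one linear right factor at a time is
Wedderburn's method \cite{We}. It was developed for skew polynomials by Lam, Leroy
and Ozturk \cite{LL88,LL04,LLO}, and Lemma \ref{lem:split} can also be extracted
from their theory of Wedderburn polynomials. Inductions of this kind are a standard
way to bound kernel dimensions by the degree; for that bound in the present setting
see \cite{MP} and \cite[Proposition 1.3.7]{Ca}. Multiplying the norms of the
constant coefficients of irreducible factors is an idea used by Sheekey \cite{Sh20}
for a single block. Our contribution is the observation that the elementary
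induction, run on all blocks at once, already provides linear factors with the
right norms. The twisted theorem therefore costs only one line more than the degree
bound, and no separate analysis of the extremal case is required.

\medskip

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:split} proves the
splitting lemma and checks that our description of the metric agrees with that of
\cite{Neri}. The main theorem is in Section \ref{sec:twisted}, and the codes of
Trombetti-Zhou type are in Section \ref{sec:TZ}. Section \ref{sec:concl} ends with
a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Norms and Skew Polynomials}

Throughout, $\LL/\K$ is a cyclic Galois extension of degree $n\geq 1$, and $\theta$
generates its Galois group. The fields may be infinite. The \textbf{norm}
$\Nn(a)=a\,\theta(a)\cdots\theta^{n-1}(a)$ is multiplicative, and it satisfies
$\Nn(\theta(a))=\Nn(a)$ and $\Nn(-1)=(-1)^n$.

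We write $R=\LL[X;\theta]$ for Ore's ring \cite{Ore} of \textbf{skew polynomials}
$F=\sum_j f_jX^j$, in which $Xa=\theta(a)X$ for $a\in\LL$. In a product, degrees
add and constant coefficients multiply. Long division writes any $F$ as
$G\cdot(X-c)+r$ with $G\in R$ and $r\in\LL$, for any given $c\in\LL$.

\subsection{The Sum-Rank Metric}

Let $V=\LL^\ell$, with standard basis $e_1,\ldots,e_\ell$ over $\LL$, so that
$\dim_\K V=\ell n$. The ambient space is
\[
\M=\End_\K(\LL)^\ell\cong(\K^{n\times n})^\ell .
\]
We regard its elements as block-diagonal $\K$-linear maps of $V$. The
\textbf{sum-rank weight} of an element is then just its rank on $V$. Scalars from
$\LL$ act on $\M$ by left multiplication.

Let $\F\subseteq\LL$ be a subfield with $[\LL:\F]$ finite. An \textbf{$\F$-linear
code} is a nonzero $\F$-subspace $\C\subseteq\M$. Its \textbf{minimum distance} $d$
is the least rank of a nonzero element. We include the usual proof of the Singleton
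bound \cite{MP}.

\begin{proposition}\label{prop:singleton}
Every $\F$-linear code satisfies $\dim_\F\C\leq[\LL:\F](\ell n-d+1)$.
\end{proposition}

\begin{proof}
Choose $\ell n-d+1$ vectors of the form $ue_i$ that are independent over $\K$. A
codeword sends each of them into its own block $\LL e_i$, so recording the images
gives an $\F$-linear map $\C\to\LL^{\ell n-d+1}$. A codeword in its kernel has rank
at most $d-1$, and so is zero.
\end{proof}

The code is \textbf{MSRD} when equality holds.

\subsection{Evaluation}

As in \cite[Section 4]{Neri}, fix $\alpha_1,\ldots,\alpha_\ell\in\LL^*$ whose norms
$\lambda_i=\Nn(\alpha_i)$ are distinct. Put
$\Lambda=\{\lambda_1,\ldots,\lambda_\ell\}$, and let $\langle\Lambda\rangle$ be the
subgroup of $\K^*$ that it generates. Define $T\in\M$ by
\[
T(v_1,\ldots,v_\ell)=(\alpha_1\theta(v_1),\ldots,\alpha_\ell\theta(v_\ell)).
\]
Since $Ta=\theta(a)T$ for $a\in\LL$, the map $F\mapsto F(T)=\sum_jf_jT^j$ is an
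$\LL$-linear ring homomorphism $R\to\M$. This is the operator evaluation of
\cite{Le,MP}, denoted by $\Phi_{\boldsymbol\alpha}$ in \cite{Neri}. Set
\[
\nu(F)=\dim_\K\ker F(T)=\ell n-\rk F(T).
\]
Because $G(T)$ maps $\ker (FG)(T)$ into $\ker F(T)$, we have
\begin{equation}\label{eq:sub}
\nu(FG)\leq\nu(F)+\nu(G).
\end{equation}

\section{Splitting into Linear Factors}\label{sec:split}

\subsection{The Splitting Lemma}

All the results of the paper come from the following statement.

\begin{lemma}\label{lem:split}
Let $F=f_0+\cdots+f_kX^k\in R$ be nonzero, of degree at most $k$, and suppose that
$\nu(F)\geq k$. Then
\[
F=a\,(X-c_1)\cdots(X-c_k)
\]
for some $a,c_1,\ldots,c_k\in\LL^*$ with $\Nn(c_j)\in\Lambda$ for all $j$. In
particular,
\begin{equation}\label{eq:vieta}
f_0=(-1)^kc_1\cdots c_k\,f_k\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ there is nothing to prove, so let $k\geq1$. The
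map $F(T)$ is block-diagonal and singular, so it kills a vector $ue_i$ with
$u\in\LL^*$. Put $c=\alpha_i\theta(u)/u$. Then $\Nn(c)=\lambda_i$ and
$(T-c)(ue_i)=0$. Write $F=G\cdot(X-c)+r$ with $r\in\LL$. Evaluating at $T$ and
applying the result to $ue_i$ gives $ru=0$. Hence
\[
F=G\cdot(X-c).
\]

Now let $v\in\ker(T-c)$, that is, $\alpha_j\theta(v_j)=cv_j$ for all $j$. Taking
norms gives $\lambda_j\Nn(v_j)=\lambda_i\Nn(v_j)$, so $v_j=0$ for $j\neq i$. The
equation for $j=i$ reads $\theta(v_i/u)=v_i/u$, so $v_i\in\K u$. Thus $\nu(X-c)=1$,
and \eqref{eq:sub} gives $\nu(G)\geq k-1$. As $G$ is nonzero of degree at most
$k-1$, the induction hypothesis factors $G$, and therefore $F$.

Comparing the coefficients of $X^k$ and of $1$ gives $a=f_k$ and \eqref{eq:vieta}.
\end{proof}

The reader who only wants the main theorem can now go to Section
\ref{sec:twisted}.

\begin{example}
We take the running example of \cite[Section 4]{Neri}, where $\K=\F_5$,
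$\LL=\F_{125}$, $\theta(a)=a^5$, $\alpha_i=i$ for $1\leq i\leq4$, and
$F=X^4+2X^3+3X^2+3X+1$. Using the vector $e_1$ and then the vector $e_4$, we get
$F=(X^2+2X+4)(X-4)(X-1)$. On the second block the quadratic factor acts as
$4(\theta^2+\theta+1)$, so it kills $ue_2$ for any $u\neq0$ of trace zero. This
gives
\[
F=\Bigl(X-\frac{2u}{\theta(u)}\Bigr)\Bigl(X-\frac{2\theta(u)}{u}\Bigr)(X-4)(X-1).
\]
The four elements $c_j$ have norms $3,3,4,1$.
\end{example}

\subsection{Comparison with the Quotient Ring Framework}

In \cite{Neri}, codes are subsets of $R/(H_\Lambda)$, where
$H_\Lambda=\prod_i(X^n-\lambda_i)$ is central, and the weight of $F$ is defined as
$\ell n-\deg\gcrd(F,H_\Lambda)$. Here $\gcrd(F,H_\Lambda)$ is the monic generator
of the left ideal $RF+RH_\Lambda$. That this is the same metric space as $\M$ is
the content of \cite[Theorem 4.1 and Corollary 4.5]{Neri}. We deduce it from the
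lemma, so that nothing has to be imported.

\begin{corollary}\label{cor:framework}
Every nonzero $F\in R$ satisfies $\nu(F)\leq\deg F$. Evaluation at $T$ induces an
$\LL$-linear isomorphism of $\K$-algebras $R/(H_\Lambda)\to\M$, and
\[
\rk F(T)=\ell n-\deg\gcrd(F,H_\Lambda)\qquad\text{for all }F\in R.
\]
\end{corollary}

\begin{proof}
If $\nu(F)>\deg F$, then Lemma \ref{lem:split} with $k=\nu(F)$ gives $f_k\neq0$,
which is absurd.

On the $i$-th block $T^n$ is multiplication by $\lambda_i$, so $H_\Lambda(T)=0$. A
nonzero $F$ of degree less than $\ell n$ has $\nu(F)<\ell n$, so $F(T)\neq0$. The
induced map is therefore injective. It is bijective because both sides have
dimension $\ell n^2$ over $\K$.

Let $D=\gcrd(F,H_\Lambda)$. From $RD=RF+RH_\Lambda$ we get $\ker D(T)=\ker F(T)$
and $H_\Lambda=QD$ for some $Q\in R$. Then
\[
\ell n=\nu(H_\Lambda)\leq\nu(Q)+\nu(D)\leq\deg Q+\deg D=\ell n,
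\]
which forces $\nu(F)=\nu(D)=\deg D$.
\end{proof}

\begin{remark}
The standing assumption that the $\lambda_i$ are norms is automatic over finite
fields, but it cannot be dropped in general. For $\mathbb C/\mathbb R$ and
$\Lambda=\{-1\}$, the ring $R/(H_\Lambda)$ is the division ring of quaternions. All
its nonzero elements would have weight $2$, and even the Singleton bound would
fail.
\end{remark}

\section{Twisted Linearized Reed-Solomon Codes}\label{sec:twisted}

\begin{definition}[{\cite[Definition 6.2]{Neri}}]\label{def:twisted}
Let $1\leq k\leq\ell n$ and $h\in\mathbb Z$, and let $\eta\in\LL$ satisfy
$(-1)^{kn}\Nn(\eta)\notin\langle\Lambda\rangle$. The \textbf{twisted linearized
Reed-Solomon code} $\mathcal L_k^\theta(\eta,h)$ consists of the maps $F(T)$ with
\begin{equation}\label{eq:twisted}
F=f_0+\cdots+f_{k-1}X^{k-1}+\eta\,\theta^h(f_0)X^k,
\qquad f_0,\ldots,f_{k-1}\in\LL .
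\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 6.3]{Neri}}]\label{thm:main}
The $\K$-linear code $\mathcal L_k^\theta(\eta,h)$ has dimension $nk$ and minimum
distance $\ell n-k+1$. Hence it is MSRD.
\end{theorem}

\begin{proof}
Suppose that a nonzero $F$ of the form \eqref{eq:twisted} has $\nu(F)\geq k$. By
Lemma \ref{lem:split},
\[
f_0=(-1)^kc_1\cdots c_k\,\eta\,\theta^h(f_0)\neq0,\qquad \Nn(c_j)\in\Lambda .
\]
Taking norms and cancelling $\Nn(f_0)$ gives
$(-1)^{kn}\Nn(\eta)=\prod_j\Nn(c_j)^{-1}\in\langle\Lambda\rangle$, contrary to the
choice of $\eta$.

So every nonzero $F$ of the form \eqref{eq:twisted} has
$\rk F(T)\geq\ell n-k+1\geq1$. In particular, evaluation is injective on these
polynomials, which form a $\K$-space of dimension $nk$. By Proposition
\ref{prop:singleton}, the minimum distance is exactly $\ell n-k+1$.
\end{proof}

The proof covers $k=\ell n$, and it covers $\eta=0$, which is the case of
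linearized Reed-Solomon codes.

\begin{remark}
We did not need to know how often each $\lambda_i$ occurs among the norms
$\Nn(c_j)$ in Lemma \ref{lem:split}, but this is easy to determine. Call this
number $m_i$, and let $d_i$ be the dimension of the kernel of $F(T)$ on the $i$-th
block. Each factor produced in the proof of the lemma has a one-dimensional kernel,
lying in the block indicated by its norm. Subadditivity on the $i$-th block gives
$d_i\leq m_i$. Since $\sum_id_i\geq k=\sum_im_i$, we get $d_i=m_i$ for all $i$.
Hence \eqref{eq:vieta} yields
\[
\Nn(f_0/f_k)=(-1)^{kn}\prod_{i=1}^\ell\lambda_i^{d_i},
\]
which is the identity of \cite[Proposition 6.1]{Neri}.
\end{remark}

\section{Codes of Trombetti-Zhou Type and Additive MDS Codes}\label{sec:TZ}

Two further families in \cite{Neri} are modelled on the rank-metric codes of
Trombetti and Zhou \cite{TZ}. We treat them together. Let $\K^{(2)}$ be the group
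of nonzero squares of $\K$, and let $\E\subseteq\LL$ be a subfield such that
$[\LL:\E]=2$ and $\Nn(\E^*)\subseteq\K^{(2)}$. The last condition holds in both
situations considered in \cite{Neri}.
\begin{enumerate}
\item The degree $n$ is even and $\K\subseteq\E$. Then $\Nn(e)=\Nn_{\E/\K}(e)^2$
for $e\in\E$.
\item We have $n=1$, $\LL=\K=\F_{q^2}$ and $\E=\F_q$, with $q$ odd. Then $\Nn$ is
the identity, and every element of $\F_q$ is a square in $\F_{q^2}$. In this case
$F(T)=(F(\lambda_1),\ldots,F(\lambda_\ell))$, and its rank is its Hamming weight.
\end{enumerate}

\begin{definition}[{\cite[Definitions 7.1 and 7.7]{Neri}}]
Suppose that $\Lambda\subseteq\K^{(2)}$ and $1\leq k\leq\ell n$, and let
$\gamma\in\LL^*$ satisfy $\Nn(\gamma)\notin\K^{(2)}$. The \textbf{code of TZ-type}
$\mathcal D_k^\theta(\gamma)$ consists of the maps $F(T)$ with
\[
F=a+f_1X+\cdots+f_{k-1}X^{k-1}+\gamma bX^k,
\qquad a,b\in\E,\quad f_1,\ldots,f_{k-1}\in\LL .
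\]
\end{definition}

\begin{theorem}[{\cite[Theorems 7.2 and 7.8]{Neri}}]
The $\E$-linear code $\mathcal D_k^\theta(\gamma)$ has dimension $2k$ and minimum
distance $\ell n-k+1$. Hence it is MSRD, and in case (2) it is an additive MDS
code.
\end{theorem}

\begin{proof}
If a nonzero $F$ of the above form has $\nu(F)\geq k$, then \eqref{eq:vieta} gives
$a=(-1)^kc_1\cdots c_k\,\gamma b\neq0$. The norms of $a$, $b$, $-1$ and all the
$c_j$ lie in $\K^{(2)}$. Hence so does $\Nn(\gamma)$, a contradiction. Thus every
such $F$ has $\rk F(T)\geq\ell n-k+1\geq1$. It follows that the code has dimension
$2k$ over $\E$, and Proposition \ref{prop:singleton} determines its minimum
distance.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

The three optimal families introduced in \cite{Neri}, and the description of their
ambient space, all follow from the factor theorem for the single operator $T$. In
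each family, the defining condition excludes the relation \eqref{eq:vieta} between
the extreme coefficients of a product of linear factors.

The larger families of \cite{NS,Pu} replace $X^n-\lambda_i$ by more general central
polynomials, whose irreducible skew factors need not be linear. Our lemma does not
cover them. We do not know whether they admit an equally elementary proof, starting
directly from the ranks of the codewords.

\end{document}
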